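\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,stmaryrd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\QK}{QK}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\gr}{gr}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
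\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\ef}[1]{\langle #1\rangle}
\newcommand{\fil}{{\mathrm{fil}}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Counting curves in quantum $K$-theory]{Counting curves in the quantum $K$-theory of flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the quantum $K$-theory of the complete flag manifold is enumerative in every degree, in the basis dual to the Schubert basis under the Euler characteristic pairing. Up to sign, each structure constant is the number of rational curves through three Schubert cells that arise from one fixed general curve by a linear pencil of matrices, and every such curve counts once. We also show that each three-point $K$-theoretic Gromov-Witten invariant of Schubert classes is the Euler number of a vector bundle. Both results rest on an off-diagonal form of Kleiman's transversality theorem.
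\end{abstract}

\maketitle

\section{Introduction}

The structure constants of quantum cohomology count rational curves. Those of quantum $K$-theory are built from Euler characteristics of families of curves, and these families can have any dimension. In this paper we show how to select finitely many curves from such a family, so that their number is a structure constant of quantum $K$-theory.

Let $X$ be the variety of complete flags in $\C^n$, where $n\ge2$, and put $N=\dim X$. A flag $F$ and a permutation $u\in S_n$ determine the Schubert cell
\[
X_u^\circ(F)=\{V\in X\mid \dim(V_j\cap F_k)=\#\{i\le j: u(i)\le k\}\text{ for all }j,k\}
\]
of dimension $\ell(u)$. Let $\cO_u\in K(X)$ be the class of its closure, and set $\cO^u=\cO_{w_0u}$. We work in the small non-equivariant quantum $K$-theory ring $\QK(X)=K(X)\otimes\Z\llbracket q_1,\dots,q_{n-1}\rrbracket$ of \cite{Giv,Lee}, and write $\chi:\QK(X)\to\Z\llbracket q\rrbracket$ for the sheaf Euler characteristic.

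Buch, Chung, Li, and Mihalcea \cite{BCLM} proved that $\chi(\cO^u\star\cO_v)=q^{\dist(u,v)}$, where $\dist(u,v)$ is the minimal degree of a curve between the two opposite Schubert varieties. The basis $\{\eta_v\}$ defined by $\chi(\cO^u\star\eta_v)=\delta_{u,v}$ is therefore characterized by
\[
\cO_v=\sum_u q^{\dist(u,v)}\,\eta_u\,.
\]
At $q=0$ it becomes the basis of ideal sheaves of boundaries of Schubert varieties \cite{KK,Brion}. Define integers $c_d(u,v,w)$ by
\[
\chi(\cO_u\star\eta_v\star\eta_w)=\sum_{d\ge0}c_d(u,v,w)\,q^d\,.
\]
These are the structure constants of the basis, since $c_d(u,v,w)$ is the coefficient of $q^d\eta_{w_0u}$ in $\eta_v\star\eta_w$.

Put $p_1=\infty$, $p_2=0$, and $p_3=1$. For a triple of flags $F=(F^1,F^2,F^3)$, let $\Mor(F)=\Mor_d(u,v,w;F)$ be the variety of maps $g:\bP^1\to X$ of degree $d$ with
\[
g(p_1)\in X_u^\circ(F^1),\qquad g(p_2)\in X_v^\circ(F^2),\qquad g(p_3)\in X_w^\circ(F^3)\,.
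\]
For general $F$ it is empty or has dimension $e=\ell(u)+\ell(v)+\ell(w)+2\sum_j d_j-2N$. Let $G$ be a second triple with $G^3=F^3$. We say that a pencil $A+tB$ of $n\times n$ matrices \emph{leads from $G$ to $F$} if, for all $k$,
\[
B\,G^1_k\subset F^1_{k-1},\qquad A\,G^2_k\subset F^2_k,\qquad (A+B-1)\,G^3_k\subset F^3_{k-1}\,.
\]
Such a pencil is invertible at $t=1$, so it transforms any curve $f:\bP^1\to X$ into a new curve $t\mapsto(A+tB)f(t)$.

\begin{mainthm}
Let $u,v,w\in S_n$ and $d\ge0$. Choose a general pair $(G,f)$ with $f\in\Mor(G)$, then general flags $F^1$ and $F^2$, and set $F^3=G^3$. Then $(-1)^e\,c_d(u,v,w)$ is the number of curves in $\Mor(F)$ of the form $(A+tB)f(t)$, where $A+tB$ leads from $G$ to $F$.
\end{mainthm}

The pairs $(G,f)$ form an irreducible variety, so the word general is unambiguous. The solutions form a finite reduced scheme, and no multiplicities or limits enter the count. Their number is also the degree of a rational map $\A^N\dashrightarrow X$ (Corollary~\ref{cor:degree}). When $e=0$, all curves in $\Mor(F)$ are selected, and we recover the Gromov-Witten invariants of quantum cohomology.

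The closest earlier results concern signs. Brion \cite{Brion} proved that the Schubert structure constants of $K(X)$ alternate in sign. Buch, Chaput, Mihalcea, and Perrin \cite{BCMP26} have recently proved this for the quantum $K$-theory of every $G/P$; see also \cite{GB} for $G/B$. These proofs use vanishing theorems to identify a constant with the dimension of a cohomology group. Positive combinatorial formulas are known for special products, for example \cite{Buch,FGLX}. A dual basis in cominuscule quantum $K$-theory was studied by Summers \cite{Sum}. Our proof does not use these positivity results. Combined with \cite{BCMP26}, it shows that certain sums of absolute values of Schubert structure constants count curves (Corollary~\ref{cor:schubert}).

The theorem has definite limits. It is an enumerative formula and not a combinatorial rule. It concerns complete flags of type A, without equivariant parameters. An individual constant in the basis $\{\cO^w\}$ is obtained from it only as a signed sum of counts.

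The main ingredient is a new transversality statement. We compactify $\Mor(F)$ to a smooth variety $Y$ of flags of parabolic sheaves. The tangent space of $Y$ at a point is a group of homomorphisms in which this point occurs twice, as the source and as the target. Kleiman's theorem says that the corresponding obstruction group vanishes. We prove that it still vanishes, at every point of $Y$, when the target is replaced with one fixed general curve $f$. The resulting vector bundle $\wt T$ of rank $e$ satisfies
\[
\ef{\cO_u,\cO_v,\cO_w}_d=\int_Y c_e(\wt T)
\]
(Theorem~\ref{thm:euler}). Thus $\wt T$ does for the sheaf Euler characteristic what the tangent bundle does for the topological one. The curves in the main theorem are the zeros of a section of a logarithmic version of $\wt T^*$. This is parallel to the computation of topological Euler characteristics by zeros of logarithmic one-forms \cite{Huh}.

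Several techniques are borrowed. The dimension count in Section~\ref{sec:trans} starts from Schofield's method \cite{Sch} of sorting homomorphisms by their images. The passage to Chern numbers in Section~\ref{sec:chern} is a geometric form of the classical relation $\pi_i=\partial_ix_i$ between Demazure operators and divided differences, and is akin to the exceptional isomorphism of \cite{BEST}. The stratification in Section~\ref{sec:qk} is a parabolic version of the usual one for Laumon's spaces \cite{Kuz}.

Section~\ref{sec:flags} constructs $Y$ and its boundary, and Section~\ref{sec:trans} proves the transversality theorem. Section~\ref{sec:chern} converts Euler characteristics on $Y$ into Chern numbers. Section~\ref{sec:qk} relates them to $\QK(X)$ and proves the main theorem.

\section{Parabolic flags}\label{sec:flags}

\subsection{An orbifold line}

Let $\pi:C\to\bP^1$ be the orbifold obtained by taking $n$-th roots of $p_1,p_2,p_3$, and write $\pi^*p_a=nx_a$. We refer to \cite{GL} for sheaves on $C$. Near $x_a$, a coherent sheaf is a $\Z/n$-graded module $\cF=\bigoplus\cF^k$, a local equation $y$ of $x_a$ has degree one, and $\pi_*\cF=\cF^0$. The \emph{weights} of a vector bundle at $x_a$ are the degrees in its fiber $\cF/y\cF$. Those of a torsion sheaf are the degrees of its composition factors. Twisting by $-x_a$ raises weights by one.

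A vector bundle $\cF$ on $C$ amounts to the bundle $\pi_*\cF$ together with a filtration of its fiber at each $p_a$, given by the images of $y^{n-k}\cF^k$ for $0\le k\le n$. Morphisms are maps that preserve these filtrations. A triple of flags $F$ thus defines a bundle $M(F)$ with $\pi_*M(F)=\cO^n$, in which every weight occurs once at each $x_a$.

Only $\Hom$ and $\Ext^1$ can be non-zero on $C$, and we write $\ef{A,B}$ for the difference of their dimensions. Serre duality holds with $\omega=\pi^*\omega_{\bP^1}((n-1)(x_1+x_2+x_3))$. We will use the line bundle
\[
\cK=\omega(x_2+x_3)\cong\cO((n-1)x_1)\,.
\]
Notice that $H^0(C,\omega(x_2))=0$.

\subsection{Filtered sheaves}\label{sec:filtered}

Let $M$ be a sheaf with two finite increasing filtrations $I$ and $P$. Its graded pieces are $(I_i\cap P_j)/(I_{i-1}\cap P_j+I_i\cap P_{j-1})$, and we denote their classes by $\gamma_{ij}\in K(C)$. In families, the graded pieces are required to be flat. A single filtration is a special case.

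\begin{lemma}\label{lem:stack}
The stack of bifiltered sheaves with given classes $\gamma_{ij}$, if non-empty, is smooth and irreducible of dimension $-\sum_{i\ge i',\,j\ge j'}\ef{\gamma_{ij},\gamma_{i'j'}}$. Its map to the product of the stacks $\Coh_{\gamma_{ij}}$ of graded pieces is smooth.
\end{lemma}

\begin{proof}
The stack $\Coh_\gamma$ is smooth of dimension $-\ef{\gamma,\gamma}$ because $\Ext^2=0$. To see that it is irreducible, take the tilting bundle $T$ of \cite{GL}, twisted to be very negative. Any two sheaves of class $\gamma$ then have resolutions $0\to T_1\to T_0$ by sums of summands of $T$, with the same $T_0$. The class of $T_1$ determines $T_1$, so both sheaves are parametrized by one open subset of $\Hom(T_1,T_0)$.

Now add the graded pieces one at a time, in an order compatible with the product order. Adding the piece $(i,j)$ means choosing an extension of it by $I_{i-1}\cap P_j+I_i\cap P_{j-1}$. These extensions form a vector bundle stack, whose relative dimension is minus the Euler form of the two sheaves.
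\end{proof}

Given bifiltered sheaves $M$ and $M'$, choose two-term locally free resolutions that induce such resolutions of all graded pieces. The complex of local homomorphisms between them is filtered by quadruples $(i,j,i',j')$. Call a set of quadruples \emph{closed} if it is stable under increasing $i,j$ and decreasing $i',j'$. A closed set defines a subcomplex, so a difference $S$ of closed sets defines a subquotient. We denote its hypercohomology by $H^k_S(M,M')$, of dimension $h^k_S(M,M')$.

These groups are assembled from $\Ext$ groups of graded pieces. Hence they vanish for $k\ne0,1$, and
\[
h^0_S-h^1_S=\ef{S}:=\sum_S\ef{\gamma_{ij},\gamma'_{i'j'}}\,.
\]
They fit into long exact sequences, satisfy Serre duality, and have upper semicontinuous dimensions. For $S=\{i\ge i',\,j\ge j'\}$ we obtain the filtered homomorphisms and extensions. When $M=M'$, these are the infinitesimal automorphisms and deformations in the stack of Lemma~\ref{lem:stack}. For sheaves with one filtration we write $\ef{A,B}_\fil=\sum_{i\ge i'}\ef{\gr_iA,\gr_{i'}B}$.

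\subsection{Flag schemes}\label{sec:schemes}

Let $\cM$ be the stack of vector bundles with the class of $M(F)$. It is irreducible of dimension $3N-n^2=N-n$, and the bundles $M(F)$ form a dense open substack.

A \emph{type} is a tuple $\tau=(u,v,w,d)$ with $d\in\Z^{n-1}$. It determines line bundles $L_1,\dots,L_n$ on $C$: the weights of $L_j$ at $x_1,x_2,x_3$ are $u(j),v(j),w(j)$, and $\deg\pi_*L_j=d_{j-1}-d_j$, where $d_0=d_n=0$. A \emph{flag of type $\tau$} in $M\in\cM$ is a chain of subsheaves $0=P_0\subset\dots\subset P_n=M$ with $[P_j/P_{j-1}]=[L_j]$. It is \emph{saturated} if all these quotients are line bundles, in which case $P_j/P_{j-1}\cong L_j$. The saturated flags in $M(F)$ are the points of $\Mor(F)$.

Let $\cZ_\tau$ be the stack of pairs $(M,P)$, and let $Y_\tau(M)$ be its fiber over $M$, a projective scheme. By Lemma~\ref{lem:stack}, $\cZ_\tau$ is smooth and irreducible, and saturated flags are dense in it. For general $F$ it follows that $Y=Y_\tau(M(F))$ is empty or smooth of dimension $\sum_{i<j}\ef{L_i,L_j}=e$, with $\Mor(F)$ as a dense open subset.

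The variety $\Mor(F)$ is also dense in the Gromov-Witten variety of stable maps through the three Schubert varieties. The latter has rational singularities, and the Euler characteristic of its structure sheaf is the $K$-theoretic Gromov-Witten invariant \cite{BM,BCMP13}. Therefore
\begin{equation}\label{eq:gw}
\ef{\cO_u,\cO_v,\cO_w}_d=\chi(Y,\cO_Y)\,.
\end{equation}

\subsection{The boundary}

Let $\cF$ be a sheaf with the class of a line bundle $L$. Its torsion at $x_a$ has consecutive weights, beginning with the weight of $L$. This follows by comparing the classes of $\cF$ and of its torsion-free quotient. Call $\cF$ \emph{good} if its torsion is supported at $x_1$ and has length less than $n$.

The sheaf $\pi_*(L^{-1}\otimes\cF\otimes\cK)$ has rank one and degree zero, and it is torsion-free exactly when $\cF$ is good. Let $p$ be an ordinary point of $C$. Then $\cF$ is good if and only if the complex $\RHom(L,\cF\otimes\cK(-p))$ is acyclic. The determinant of this complex defines an effective Cartier divisor $\Delta$ on $\Coh_{[L]}$, whose complement is the locus of good sheaves.

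\begin{lemma}\label{lem:lc}
The pair $(\Coh_{[L]},\Delta)$ is log canonical.
\end{lemma}

\begin{proof}
We may assume that $L=\cO$. For $m\gg0$, the stack of extensions $0\to\cO(-mp)\to\cF\to T\to0$ gives a smooth chart around any given sheaf. Here $T$ is a torsion sheaf of class $m[\cO_p]$. Choose an affine coordinate on an open subset of $\bP^1$ containing its support. By Serre duality, the extension is a linear form $\xi$ on the $m$-dimensional space $H^0(T\otimes\omega)$, on which the coordinate acts by an operator $Q$.

An equation for $\Delta$ is the determinant of the connecting map
\[
H^0(T\otimes\cK(-p))\longrightarrow H^1(\cK(-(m+1)p))\,.
\]
The dual of the target is $H^0(\cO((m+1)p-x_2-x_3))$. It consists of the polynomials of degree less than $m$, multiplied by a section $\theta$ with divisor $(n-1)(x_2+x_3)$. So the equation is $\det(\xi,\xi Q,\dots,\xi Q^{m-1})$ times the determinant of multiplication by $\theta$ on $T$.

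Locally in the \'etale topology, the chart is a product over the points in the support of $T$. The equation factors accordingly, up to a unit, by the Chinese remainder theorem. One factor is covered by the affine space $W$ of tuples $(y_1,\dots,y_r,\xi)$. Here $r\in\{1,n\}$, the $y_k$ are square matrices forming a cycle of maps, and $Q=y_r\cdots y_1$; we again call their size $m$. The equation of $\Delta$ divides
\[
h=\det(\xi,\xi Q,\dots,\xi Q^{m-1})\prod_k\det y_k\,.
\]
It suffices to show that the form $\mathrm{vol}_W/h$ has at most a simple pole along every divisor over $W$.

This can be tested on a proper, generically finite cover \cite[Prop.~5.20]{KM}. We use the variety $\wt W$ obtained by choosing complete flags in the $r$ spaces, compatible with the maps $y_k$. In a standard chart we have $y_k=n_kb_kn_{k-1}^{-1}$, with $n_k$ lower unitriangular and $b_k$ upper triangular. The eigenvalues of $Q$ are $a_i=\prod_k(b_k)_{ii}$, and the Jacobian of $\wt W\to W$ is $\pm\prod_{i<j}(a_i-a_j)$. Let $\nu_i$ be the eigenvectors of $Q$, normalized to be unitriangular in the basis given by $n_0=n_r$. Then
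\[
h=\pm\prod_{i<j}(a_i-a_j)\prod_i\xi(\nu_i)\prod_{k,i}(b_k)_{ii}\,,
\]
and the functions $\xi(\nu_i)$ differ from the coordinates of $\xi$ by a linear substitution of determinant one. The pullback of $\mathrm{vol}_W/h$ is therefore, up to sign, the wedge product of the forms $d\log\xi(\nu_i)$, the forms $d\log(b_k)_{ii}$, and the differentials of the remaining coordinates, which are regular. Such a form has at most simple poles.
\end{proof}

Let $\partial\subset Y$ be the sum of the pullbacks of $\Delta$ under the $n$ maps $P\mapsto P_j/P_{j-1}$. Log canonicity is preserved by products, by smooth pullback, and by restriction to a general fiber. So $(Y,\partial)$ is log canonical, and in particular $\partial$ is reduced. The derived fibers of the sheaves $P_j/P_{j-1}$ at $p$ add up to a trivial class in $K(Y)$, which gives
\begin{equation}\label{eq:boundary}
\cO_Y(\partial)\cong\bigotimes_j\det\RHom\big(L_j,(P_j/P_{j-1})\otimes\cK\big)^{-1}\,.
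\end{equation}

\section{Off-diagonal transversality}\label{sec:trans}

We write $E$ for a point of $\cZ_\tau$, that is, a bundle with a flag $E_1\subset\dots\subset E_n$.

\begin{thm}\label{thm:trans}
Let $(M,E)$ be a general point of $\cM\times\cZ_\tau$, and let $P$ be any point of $Y_\tau(M)$. Suppose that $\phi:E\to M\otimes\omega(x_2)$ sends each $E_j$ into $P_j\otimes\omega(x_2)$ at the generic point of $C$. Then $\phi=0$.
\end{thm}

\begin{proof}
Call $\phi$ \emph{compatible} with a flag $P$, of any type, if it satisfies the stated condition.

\emph{Step 1: reduction to saturated flags.} We use descending induction on $\sum_j\deg P_j$, with degrees computed on $C$. This is possible because only types with $d\ge0$ occur in $M(F)$, and only finitely many of these have $\sum_j\deg P_j$ above a given bound.

For a type $\sigma$, let $D_\sigma\subset\cM\times\cZ_\tau$ be the locus where some non-zero $\phi$ is compatible with some $P\in Y_\sigma(M)$. It is closed, since compatibility is the closed condition $\phi(E_j)\wedge\bigwedge^jP_j=0$, and the pairs $(P,[\phi])$ vary in a proper family.

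Suppose that $\sigma$ is the type of the saturation of a non-saturated flag of type $\tau$. Any two saturated flags of type $\sigma$ split, and hence are isomorphic, near any finite subset of $C$. So every saturated flag of type $\sigma$ contains a flag of type $\tau$. Apply this to a general point of $\cZ_\sigma$. Compatibility depends only on the saturation, so the induction hypothesis gives a point outside $D_\sigma$. Since $\cM\times\cZ_\tau$ is irreducible, its general point lies outside $D_\sigma$. It follows that, for general $(M,E)$, every $P\in Y_\tau(M)$ compatible with a non-zero $\phi$ is saturated.

\emph{Step 2: finiteness.} Assume that the theorem is false, and take such a pair $(P,\phi)$ over a general $(M,E)$. The induced maps $L_j\to L_j\otimes\omega(x_2)$ vanish, so $\phi(E_j)\subset P_{j-1}\otimes\omega(x_2)$. The weight $v(j)$ occurs in $E_j$ at $x_2$, but not in $P_{j-1}$. The residue of $\phi$ at $x_2$ therefore vanishes in every weight. Set $R=E\otimes\omega^{-1}$ and $R_i=E_{i+1}\otimes\omega^{-1}$ for $0\le i<n$. Then $\phi$ is a map $R\to M$ with $\phi(R_i)\subset P_i$.

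Put $I_i=\phi(R_i)$ for $i<n$, and $I_n=M$. The set of flags $P'\in Y_\tau(M)$ with $I_i\subset P'_i$ for all $i$ is projective. By Step 1 it consists of maps $\bP^1\to X$, which all send $p_1$ into one affine Schubert cell. The rigidity lemma implies that this set is finite.

\emph{Step 3: a dimension count.} The filtrations $I$ and $P$ of $M$ have graded classes $\gamma_{ij}$, which vanish unless $1\le j\le i\le n$. We consider only indices in this range. For some choice of $\gamma$, the stack $\cT$ of tuples $(M,P,E,\phi)$ with these classes dominates $\cM\times\cZ_\tau$. Since $\phi$ can be rescaled,
\[
\delta:=\dim\cT-\dim\cM-\dim\cZ_\tau\ \ge\ 1\,.
\]
Let $\cB$ be the irreducible stack of bifiltered vector bundles with classes $\gamma$. Consider the closed sets
\[
\Sigma=\{j'\le i\},\qquad \Sigma_I=\{i'\le i\}\subset\Sigma,\qquad \Sigma_P=\{j'\le j\}\subset\Sigma\,,
\]
and their differences
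\[
S_0=\Sigma\ssm(\Sigma_I\cup\Sigma_P),\quad S_1=\Sigma\ssm\Sigma_I,\quad S_2=\Sigma_I\ssm\Sigma_P,\quad S_3=\Sigma\ssm\Sigma_P\,.
\]

A point of $\cT$ consists of a point of $\cB$ and a filtered extension $R$ of $I_{n-1}$ by a filtered sheaf $K=\ker\phi$. The latter data have dimension $-\ef{K,K}_\fil-\ef{I_{n-1},K}_\fil=-\ef{R,K}_\fil$. Since $\dim\cZ_\tau=-\ef{R,R}_\fil$, we obtain
\[
\delta\le\dim\cB-\dim\cM+\ef{R,I_{n-1}}_\fil\,.
\]
By Lemma~\ref{lem:stack}, $\dim\cB-\dim\cM$ is the Euler sum over the complement of $\Sigma_I\cap\Sigma_P$. By Serre duality, $\ef{R,I_{n-1}}_\fil=-\sum_{i<j'}\ef{I_i/I_{i-1},L_{j'}}$, which is minus the Euler sum over the complement of $\Sigma$. Hence
\begin{equation}\label{eq:delta}
1\le\delta\le\ef{S_1}+\ef{S_2}\,.
\end{equation}

The map from $\cB$ that forgets $P$ has relative tangent space $H^0_{S_2}(M,M)$. One of its fibers is finite by Step 2. By generic smoothness, this tangent space vanishes at a general point of $\cB$. By semicontinuity,
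\begin{equation}\label{eq:S2}
h^1_{S_2}(M',M'')=-\ef{S_2}\quad\text{for general }(M',M'')\in\cB\times\cB\,.
\end{equation}

\emph{Step 4: comparison with independent copies.} The set $S_1=\{j'\le i<i'\}$ involves only one filtration on the source. So $h^0_{S_1}(R,M')$ is defined for every $(E,M')\in\cZ_\tau\times\cB$. Let $h$ be its minimal value, and let $b$ be the minimal value of $h^1_{S_0}$ on $\cB\times\cB$. We estimate $h$ in two ways.

First choose a point $(M,P,E,\phi)$ of $\cT$ with $E$ general, and then a general $M'\in\cB$. The filtered surjection $R\to I_{n-1}$ gives an injection $H^0_{S_1}(M,M')\to H^0_{S_1}(R,M')$. The complex for $S_0$ is a quotient of the complex for $S_1$, so $H^1_{S_1}\to H^1_{S_0}$ is surjective. Therefore
\[
h\ \ge\ \ef{S_1}+h^1_{S_1}(M,M')\ \ge\ \ef{S_1}+b\,.
\]

Next choose a general pair $(M',M'')\in\cB\times\cB$, and specialize $E$ to the bundle $M''$ with its flag $P''$. Then $R_i=P''_{i+1}\otimes\omega^{-1}$. Because of this shift of indices, Serre duality identifies $H^0_{S_1}(R,M')$ with the dual of $H^1_{S_3}(M',M'')$, where $S_3=\{j<j'\le i\}$. Since $S_3$ is the disjoint union of $S_2$ and $S_0$, equation \eqref{eq:S2} gives
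\[
h\ \le\ h^1_{S_3}(M',M'')\ \le\ -\ef{S_2}+b\,.
\]
The two estimates imply $\ef{S_1}+\ef{S_2}\le0$, which contradicts \eqref{eq:delta}.
\end{proof}

The tangent space of $Y$ at $P$ is $H^0_{\{j<j'\}}(M,M)$, where both copies of $M$ are filtered by $P$. Fix a general $E\in\cZ_\tau$ and set
\[
\wt T_P=H^0_{\{j<j'\}}(M,E)\,.
\]
The corresponding group $H^1$ is dual to the space of maps $E\to M\otimes\omega$ that send each $E_j$ into $P_{j-1}\otimes\omega$. It vanishes by Theorem~\ref{thm:trans}. So the spaces $\wt T_P$ form a vector bundle of rank $e$ on $Y$, with class
\begin{equation}\label{eq:twisted}
[\wt T]=\sum_j[\RHom(P_{j-1},L_j)]\ \in K(Y)\,.
\end{equation}

\section{Chern numbers}\label{sec:chern}

\subsection{A change of variables}

Let $Z$ be smooth and projective, and let $\cA\subset K(Z)$ be a subgroup containing $[\cO_Z]$. An \emph{expression} is a formal power series $\Phi$ in the power sums of the Chern roots of finitely many classes in $\cA$. Let $\Phi^\flat$ be the expression obtained by substituting $\log(1+a)$ for each Chern root $a$. For example, the Chern character of $\det A$ is transformed into the total Chern class $c(A)$. We say that $\Theta\in K(Z)$ \emph{linearizes} $(Z,\cA)$ if, for all expressions $\Phi$,
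\[
\int_Z\Phi\,\td(\Omega_Z)=\int_Z\Phi^\flat\,c(\Theta)\,.
\]
Since $\td(\Omega_Z)=\mathrm{ch}(\omega_Z)\td(T_Z)$, the Riemann-Roch theorem then gives
\begin{equation}\label{eq:linear}
\chi(Z,\omega_Z\otimes\det A)=\int_Zc(\Theta+A)\qquad\text{for }A\in\cA\,.
\end{equation}

\begin{lemma}\label{lem:linear}
Assume that $\Theta$ linearizes $(Z,\cA)$.

{\rm(a)} Let $Z'$ be a Grassmann bundle of a vector bundle with class in $\cA$, with tautological bundles $S$ and $Q$. Then $\Theta+\rk(Q)\,S$ linearizes $(Z',\cA+\Z S)$.

{\rm(b)} Let $Z'\subset Z$ be the smooth zero locus, of the expected codimension, of a section of a bundle filtered by bundles $A_s^*\otimes B_s$, where $A_s,B_s\in\cA$. Then $\Theta-\sum_s\rk(B_s)\,A_s$ linearizes $(Z',\cA|_{Z'})$.
\end{lemma}

\begin{proof}
Both parts follow from the identity $(\exp(b-a)-1)^\flat=(b-a)/(1+a)$.

In (a), let $a$ and $b$ run over the Chern roots of $S$ and $Q$. The pushforward of $\Phi\,\td(S\otimes Q^*)$ is the sum of $\Phi/\prod(\exp(b-a)-1)$ over all ways to divide the roots of the given bundle between $S$ and $Q$. This sum is an expression on $Z$. Its transform is the sum of $\Phi^\flat\prod(1+a)/(b-a)$, which is the pushforward of $\Phi^\flat c(S)^{\rk Q}$.

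In (b), let $a$ and $b$ run over the roots of $A_s$ and $B_s$. Then
\[
\int_{Z'}\Phi\,\td(\Omega_{Z'})=\int_Z\Phi\prod(\exp(b-a)-1)\,\td(\Omega_Z)=\int_Z\Phi^\flat\prod\frac{b-a}{1+a}\;c(\Theta)\,,
\]
and $\prod(b-a)$ is the class of $Z'$.
\end{proof}

\subsection{Euler characteristics on the flag scheme}

\begin{prop}\label{prop:linear}
The class $\wt T^*$ linearizes $Y$, for a group $\cA$ that contains $\RHom(L,P_j)$ for every $j$ and every line bundle $L$ on $C$.
\end{prop}

\begin{proof}
We construct $Y$ from a point by the operations of Lemma~\ref{lem:linear}. For $m\gg0$, put $U_j=H^0(\pi_*P_j(m-1))$ and $V_j=H^0(\pi_*P_j(m))$. By \cite{Str}, the smooth scheme of chains $\pi_*P$ is the zero locus, in a product of two partial flag varieties, of the condition that the two multiplication maps $U_n\to V_n$ preserve the flags. It has the expected codimension. Let $\alpha_j$ and $\beta_j$ be the ranks of $U_j/U_{j-1}$ and $V_j/V_{j-1}$. This scheme is linearized by
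\[
\sum_j\big((\alpha_j-2\beta_j)\,U_{j-1}+\beta_jV_{j-1}\big)=\sum_j\RHom(\pi_*P_{j-1},\pi_*L_j)^*\,.
\]
The equality follows from the resolutions
\[
0\to U_j\otimes\cO(-m-1)\to V_j\otimes\cO(-m)\to\pi_*P_j\to0\,.
\]
They also show that the fiber of $\pi_*P_j$ at $p_a$ has class $V_j-U_j$.

The structure at $x_1$ consists of a filtration $(P_{j,k})_k$ of this fiber for each $j<n$, with jumps at $u(1),\dots,u(j)$. These filtrations must be preserved by the maps between consecutive fibers. So we take a product of flag bundles, followed by a zero locus of the kind in Lemma~\ref{lem:linear}(b). We do the same at $x_2$ and $x_3$. The result is $Y$, which has the expected dimension $e$. The line bundle $P_{j-1,k}/P_{j-1,k-1}$ enters the linearizing class with coefficient
\[
\#\{i<j:u(i)>k\}-\#\{i\le j:u(i)>k\}\,.
\]
Hence $x_1$ contributes $-\sum_jP_{j-1,u(j)-1}$. On the other hand, a map $\pi_*P_{j-1}\to\pi_*L_j$ preserves the filtrations at $p_1$ exactly when it kills $P_{j-1,u(j)-1}$. The total linearizing class is therefore $\sum_j\RHom(P_{j-1},L_j)^*$, which equals $\wt T^*$ by \eqref{eq:twisted}. Finally, each $\RHom(L,P_j)$ is an integer combination of $U_j$, $V_j$, and the bundles $P_{j,k}$ at the three points.
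\end{proof}

Take $A=0$ in \eqref{eq:linear}, and apply Serre duality and \eqref{eq:gw}. This gives the following.

\begin{thm}\label{thm:euler}
For all $u,v,w\in S_n$ and $d\ge0$ we have
\[
\ef{\cO_u,\cO_v,\cO_w}_d=\int_Yc_e(\wt T)\,.
\]
\end{thm}

We also need a logarithmic version. Let $\cV$ be the perfect complex on $Y$ that computes filtered homomorphisms and extensions from $E$ to $M\otimes\cK$. Its class is $\sum_j\RHom(L_j,P_j\otimes\cK)$.

\begin{prop}\label{prop:log}
The complex $\cV$ has rank $n-e$, and
\[
\chi(Y,\cO_Y(-\partial))=(-1)^e\int_Yc(-\cV)\,.
\]
\end{prop}

\begin{proof}
The weights of $L_j$ at $x_2$ and $x_3$ do not occur in the vector bundle $P_{j-1}$. It follows that
\[
\RHom(L_j,P_{j-1}\otimes\cK)=\RHom(L_j,P_{j-1}\otimes\omega)=-\RHom(P_{j-1},L_j)^*
\]
in $K(Y)$. So $-\cV=\wt T^*+A$, where $A=-\sum_j\RHom(L_j,(P_j/P_{j-1})\otimes\cK)$ has rank $-n$. We have $\det A=\cO_Y(\partial)$ by \eqref{eq:boundary}. Now use \eqref{eq:linear} and Serre duality on $Y$.
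\end{proof}

\section{Quantum $K$-theory}\label{sec:qk}

\subsection{Saturation of flags}

Put $\Pi=\prod_j(1-q_j)$. By \cite[\S3]{BCLM}, any classes $\gamma_1,\gamma_2,\gamma_3\in K(X)$ satisfy
\begin{equation}\label{eq:chi3}
\chi(\gamma_1\star\gamma_2\star\gamma_3)=\Pi\sum_dq^d\,\ef{\gamma_1,\gamma_2,\gamma_3}_d\,.
\end{equation}

For any variety $Z$, let $\chi_0(Z)=\sum(-1)^k\dim\mathrm{Gr}_F^0H^k_c(Z,\C)$, where $F$ denotes the Hodge filtration. This invariant is additive and multiplicative, and it vanishes on affine bundles of positive rank. It equals $\chi(Z,\cO_Z)$ when $Z$ is projective with Du Bois singularities. A union of log canonical centers of a log canonical pair is Du Bois \cite[Thm.~1.4]{KoKo}. Applying this to $\partial$, we obtain
\begin{equation}\label{eq:dubois}
\chi(Y,\cO_Y(-\partial))=\chi_0(Y\ssm\partial)\,.
\end{equation}

\begin{lemma}\label{lem:cell}
Let $A$ be a bundle on $C$ filtered by line bundles $A_1,\dots,A_r$, and let $B_i\subset A_i$ be non-zero subsheaves. The subsheaves $B\subset A$ with graded pieces $B_i$ form an affine space of dimension $\sum_{i<i'}\dim\Hom(B_{i'},A_i/B_i)$.
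\end{lemma}

\begin{proof}
Suppose that $B_{<i'}\subset A_{<i'}$ is given. The choices of $B_{\le i'}$ are the splittings of an extension of the line bundle $B_{i'}$ by the torsion sheaf $A_{<i'}/B_{<i'}$. Every such extension splits.
\end{proof}

Let $P$ be a flag, and let $\bar P$ be its saturation, with graded pieces $\bar L_i$. For $i\le j$, the $i$-th graded piece of $P_j$ with respect to $\bar P$ has the form
\[
\bar L_i(-Z_{ij}-Z_{i,j+1}-\dots-Z_{i,n-1})\,,
\]
where the $Z_{ij}$, for $1\le i\le j<n$, are effective divisors on $C$. The torsion of $P_{j+1}/P_j$ is $(P_{j+1}\cap\bar P_j)/P_j$. Its length at a point is the multiplicity there of $\sum_iZ_{ij}$.

Let $U=\bP^1\ssm\{p_1,p_2,p_3\}$. Stratify $Y$ by the type $(\bar u,\bar v,\bar w,\bar d)$ of $\bar P$, by the multiplicities of the $Z_{ij}$ at the points $x_a$, and by their degrees on $U$. Apply Lemma~\ref{lem:cell} to $P_j\subset P_{j+1}\cap\bar P_j$ for $j=n-1,\dots,1$. It shows that each stratum is, up to a bijective morphism, an iterated affine bundle over the product of $\Mor_{\bar d}(\bar u,\bar v,\bar w;F)$ with symmetric powers of $U$. The rank is a sum of contributions from $U$ and from the three points $x_a$. A stratum contributes to $\chi_0$ only if all four are zero.

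The contribution of $U$ to the rank is zero exactly when $Z_{ij}|_U=0$ for all $i<j$. The divisors $Z_{jj}|_U$ are then arbitrary, and they give the factor
\[
\prod_j\sum_k\chi_0(\Sym^kU)\,q_j^k=\Pi^2\,.
\]

At $x_1$, let $z_{ij}$ be the multiplicity of $Z_{ij}$. The weights of $P_j$ are the classes $b_{ij}=\bar u(i)+z_{ij}+\dots+z_{i,n-1}\in\Z/n$ for $i\le j$. Call the array $z$ \emph{rigid} for $(u,\bar u)$ if these weights are $u(1),\dots,u(j)$ in some order, for every $j$, and
\begin{equation}\label{eq:rigid}
b_{i'j}\notin\{b_{i,j+1}+k\mid 0\le k<z_{ij}\}\qquad\text{for }i<i'\le j\,.
\end{equation}
Condition \eqref{eq:rigid} says that $x_1$ contributes zero to the rank. The array determines the colength $\epsilon_j(z)$ of $\pi_*P_j$ in $\pi_*\bar P_j$ at $p_1$. Let $\mathsf A_{u\bar u}$ be the sum of $q^{\epsilon(z)}$ over all rigid arrays. Let $\mathsf B_{u\bar u}$ be the sum over those with $\sum_iz_{ij}<n$ for all $j$. The same matrices describe $x_2$ and $x_3$.

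\begin{lemma}\label{lem:AB}
We have $\mathsf B=\Pi\,\mathsf A$.
\end{lemma}

\begin{proof}
Adding $n$ to $z_{jj}$ has no effect on rigidity, and it multiplies $q^{\epsilon(z)}$ by $q_j$. So it is enough to show that a rigid array with $\sum_iz_{ij}\ge n$ has $z_{jj}\ge n$. The torsion of $P_{j+1}/P_j$ has consecutive weights, so it contains the weight $b_{jj}$ if its length is at least $n$. By \eqref{eq:rigid}, this weight must be of the form $b_{j,j+1}+k$ with $0\le k<z_{jj}$. Since $b_{jj}=b_{j,j+1}+z_{jj}$, this forces $z_{jj}\ge n$.
\end{proof}

Set $m(u,v,w)=\sum_d\chi_0(\Mor_d(u,v,w;F))\,q^d$, with $F$ general. The stratification, together with \eqref{eq:gw}, \eqref{eq:chi3}, and Lemma~\ref{lem:AB}, gives
\begin{equation}\label{eq:BBB}
\chi(\cO_u\star\cO_v\star\cO_w)=\sum_{\bar u,\bar v,\bar w}\mathsf B_{u\bar u}\,\mathsf B_{v\bar v}\,\mathsf B_{w\bar w}\;m(\bar u,\bar v,\bar w)\,.
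\end{equation}
A flag lies outside $\partial$ if and only if all $Z_{ij}$ are supported at $x_1$ and $\sum_iz_{ij}<n$ for all $j$. Hence
\begin{equation}\label{eq:B}
\sum_d\chi_0(Y\ssm\partial)\,q^d=\sum_{\bar u}\mathsf B_{u\bar u}\;m(\bar u,v,w)\,.
\end{equation}

\subsection{The dual basis}

\begin{lemma}\label{lem:dual}
We have $\cO_w=\sum_{\bar w}\mathsf B_{w\bar w}\,\eta_{\bar w}$.
\end{lemma}

\begin{proof}
Repeat the constructions of Section~\ref{sec:schemes} and the above stratification with no orbifold structure at $p_1$. We obtain smooth projective flag schemes $Y'$ and series $m'(v,w)$. The set $U$ now includes $p_1$, so its factor is $\Pi$. Using \eqref{eq:chi3} with $\gamma_1=1$, we find
\[
\chi(\cO_v\star\cO_w)=\sum_{\bar v,\bar w}\mathsf B_{v\bar v}\mathsf B_{w\bar w}\,m'(\bar v,\bar w),\qquad
\sum_d\chi_0(Y'')\,q^d=\sum_{\bar v}\mathsf B_{v\bar v}\,m'(\bar v,w)\,,
\]
where $Y''\subset Y'$ is the open set of flags that are saturated at $x_3$. We claim that the second series is $\delta_{v,w_0w}$. The first identity then gives $\chi(\cO^{\bar w}\star\cO_w)=\mathsf B_{w\bar w}$, which proves the lemma.

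Let $\zeta$ be a coordinate on $\bP^1$ with a zero at $p_3$ and a pole at $p_2$. Let $\mu$ be a one-parameter subgroup that fixes the opposite flags $F^2$ and $F^3$, and contracts $X_w^\circ(F^3)$ to a point $V$ as $s\to0$. For $k\gg0$, let $\C^*$ act on $Y'$ by extending $(s\cdot g)(\zeta)=\mu(s)\,g(s^k\zeta)$. As $s\to0$, each point of $Y''$ tends to a flag that equals the constant flag $V$ away from $x_2$. By the Bia{\l}ynicki-Birula decomposition, $Y''$ is therefore a union of affine bundles over fixed components that consist of such flags. All these flags have the same Pl\"ucker coordinates $\bigwedge^j\pi_*P_j\to\bigwedge^j\cO^n$.

If one of the affine bundles has rank zero, then its base contains the limit as $s\to\infty$ of a general map $g$ in some component of $Y'$. The two limits of $g$ then have the same Pl\"ucker coordinates. An orbit of $\C^*$ in a projective space with equal limits is a point, so $g$ is the constant map $V$. Hence $d=0$, and the two opposite Schubert varieties meet in a single point, that is, $v=w_0w$. In this case $Y''$ is a point, which proves the claim.
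\end{proof}

The matrix $\mathsf B$ is invertible by Lemma~\ref{lem:dual}. So \eqref{eq:BBB} shows that $m(u,v,w)=\chi(\eta_u\star\eta_v\star\eta_w)$, and \eqref{eq:B} then shows that $c_d(u,v,w)=\chi_0(Y\ssm\partial)$. With \eqref{eq:dubois} and Proposition~\ref{prop:log}, we obtain
\begin{equation}\label{eq:final}
(-1)^e\,c_d(u,v,w)=\int_Yc(-\cV)\,.
\end{equation}

\subsection{Counting curves}

Let $\cI$ be the stack of tuples $(M,P,E,\phi)$, where $(M,P)\in\cZ_\tau$, the flag $E\in\cZ_\tau$ is saturated, and $\phi:E\to M\otimes\cK$ is a filtered map that is invertible at $x_3$. Let $\mathcal S$ be the stack of triples $(M,E,\lambda)$, where $\lambda$ is an isomorphism between the graded fibers of $E$ and $M\otimes\cK$ at $x_3$. It is smooth and irreducible of dimension $\dim\cZ_\tau+\dim\cM+n=\dim\cZ_\tau+N$. Restricting $\phi$ to $x_3$ defines a map $\cI\to\mathcal S$.

\begin{lemma}\label{lem:incidence}
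The stack $\cI$ is smooth and irreducible, with $\dim\cI=\dim\mathcal S$. At a general point of $\cI$, the flag $P$ is saturated.
\end{lemma}

\begin{proof}
Since $\phi$ is generically invertible, each induced map $L_j\to(P_j/P_{j-1})\otimes\cK$ is injective. Its cokernel $T_j$ has the class of $(L_j\otimes\cK)/L_j$. Any sheaf of this class is supported at $x_1$, and contains each weight other than $u(j)$ exactly once. So $\cI$ is an open substack of the stack of filtered extensions $0\to E\to M\otimes\cK\to T\to0$ with these graded classes. By Lemma~\ref{lem:stack} it is smooth and irreducible, of dimension
\[
\dim\cZ_\tau+\ef{E,T}_\fil=\dim\cZ_\tau+\sum_{j\ge j'}\ef{L_j,T_{j'}}=\dim\cZ_\tau+N\,.
\]
The open locus where $P$ is saturated is non-empty, since it contains the inclusion $E\subset E\otimes\cK$.
\end{proof}

\begin{proof}[Proof of the main theorem]
Let $(M,E,\lambda)$ be a general point of $\mathcal S$, and let $Y=Y_\tau(M)$. Restriction to the graded fibers at $x_3$ gives a map of complexes $\cV\to\cO_Y^{\,n}$. Since $\cK(-x_3)=\omega(x_2)$, Theorem~\ref{thm:trans} says that this map is injective on $H^0$ at every point of $Y$. Its cone is therefore a vector bundle $\cE$ of rank $e$, and it comes with a map $\cO_Y^{\,n}\to\cE$. By \eqref{eq:final},
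\[
(-1)^e\,c_d(u,v,w)=\int_Yc_e(\cE)\,.
\]

The image of $\lambda\in\C^n$ is a section of $\cE$. It vanishes precisely where $\lambda$ lifts to a filtered map $\phi$, and the lift is then unique. Its zero scheme is thus the fiber of $\cI\to\mathcal S$. By Lemma~\ref{lem:incidence} and generic smoothness, this fiber is finite and reduced, and it consists of saturated flags. So its cardinality is $(-1)^ec_d(u,v,w)$.

It remains to describe the fiber in terms of matrices. A general $E$ is a bundle $M(G)$ with the flag given by a general curve $f\in\Mor(G)$. We can write $M=M(F)$ in such a way that $F^3=G^3$ and $\lambda$ is the identity; the flags $F^1$ and $F^2$ are then general. Since $\cK\cong\cO(\pi^*p_1-x_1)$, the maps $E\to M\otimes\cK$ that restrict to $\lambda$ are exactly the pencils $A+tB$ leading from $G$ to $F$. Such a map is filtered for the flag of $g\in\Mor(F)$ if and only if $g(t)=(A+tB)f(t)$.
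\end{proof}

Fix a general $E$, and consider the points of $\cI$ over $E$ for which $P$ is saturated. They are the bundles $M\otimes\cK\supset E$ with graded pieces $L_j\otimes\cK$. By Lemma~\ref{lem:cell}, applied to the dual bundles, they form an affine space $\A^N$. Suppose that $M\cong M(F)$ with $F^2$ and $F^3$ opposite. Then $\lambda$ and these two flags determine a basis of $\C^n$, in which $F^1$ is a point of $X$. This defines a rational map $\psi_E:\A^N\dashrightarrow X$, whose general fiber is the fiber of $\cI\to\mathcal S$. We set $\deg\psi_E=0$ if this map is nowhere defined or is not dominant.

\begin{cor}\label{cor:degree}
We have $c_d(u,v,w)=(-1)^e\deg\psi_E$.
\end{cor}

\begin{example}
Let $n=3$, $d=0$, $v=w=w_0$, and $u=231$. Then $X_u=\{V_1\subset F_2\}$ is a surface, and $c_0(u,v,w)=\chi(X_u,\omega_X)=2$. The curve $f$ is a constant flag with $f_1\subset G^1_2$. The relevant pencils are $A(1+ts\nu)$ with $s\in\C$, where $\nu$ is a fixed matrix with kernel $G^1_2$ and image $f_1$. For general $s$, the conditions at $p_2$ and $p_3$ determine a unique matrix $A=A(s)$. In a basis adapted to $F^2$ and $F^3$, the point $A(s)f_1\in\bP^2$ has coordinates $(l_1(s)^{-1}:l_2(s)^{-1}:1)$, with $l_1$ and $l_2$ linear. It traces a conic, which meets the general line $\bP(F^1_2)$ in two points.
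\end{example}

\subsection{Schubert structure constants}

Write
\[
\cO_u\star\cO_x=\sum_{w,d}N_d(u,x,w)\,q^d\,\cO^w\,.
\]
By \cite[Thm.~1.1]{BCMP26} we have $(-1)^{\ell(u)+\ell(x)+\ell(w)}N_d(u,x,w)\ge0$.

\begin{cor}\label{cor:schubert}
The number of curves in the main theorem is equal to
\[
\sum|N_{d'}(u,x,w)|\,,
\]
where the sum is over all pairs $(x,d')$ with $d'+\dist(x,v)\le d$.
\end{cor}

\begin{proof}
The distance $\dist(x,v)$ is the weight of a shortest path from $x$ to $v$ in the quantum Bruhat graph \cite{Pos,BCLM}. For each reflection order there is a unique label-increasing path from $x$ to $v$, and it is a shortest path \cite{BFP}. So the matrix $(q^{\dist(x,v)})$ is the product $\prod_\alpha(1+Q_\alpha)$, taken in any reflection order, where $Q_\alpha$ is the weighted adjacency matrix of the edges labeled $\alpha$.

We have $Q_\alpha^2=q_j$ if $\alpha$ is the $j$-th simple root, and $Q_\alpha^2=0$ otherwise. The inverse matrix is therefore $\Pi^{-1}\prod_\alpha(1-Q_\alpha)$, taken in the opposite order, which is again a reflection order. Since each edge changes the parity of the length, we obtain
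\[
\eta_v=\Pi^{-1}\sum_x(-1)^{\ell(v)-\ell(x)}\,q^{\dist(x,v)}\,\cO_x\,.
\]
Substitute this into $\chi(\cO_u\star\eta_v\star\eta_w)$, and use the identity $\chi(\cO_u\star\cO_x\star\eta_w)=\sum_{d'}N_{d'}(u,x,w)\,q^{d'}$. Every non-zero contribution to the coefficient of $q^d$ has sign $(-1)^e$.
\end{proof}

Two questions remain open here. The first is whether the count can be degenerated to a combinatorial rule. The second is whether Theorem~\ref{thm:euler} has an analogue in other Lie types, where the identity behind Lemma~\ref{lem:linear} is not available in the same form.

\begin{thebibliography}{99}

\bibitem{BEST} A.~Berget, C.~Eur, H.~Spink, and D.~Tseng, \emph{Tautological classes of matroids}, Invent. Math. \textbf{233} (2023).

\bibitem{BFP} F.~Brenti, S.~Fomin, and A.~Postnikov, \emph{Mixed Bruhat operators and Yang-Baxter equations for Weyl groups}, Internat. Math. Res. Notices (1999).

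\bibitem{Brion} M.~Brion, \emph{Positivity in the Grothendieck group of complex flag varieties}, J. Algebra \textbf{258} (2002).

\bibitem{Buch} A.~S. Buch, \emph{A Littlewood-Richardson rule for the $K$-theory of Grassmannians}, Acta Math. \textbf{189} (2002).

\bibitem{BCMP13} A.~S. Buch, P.-E. Chaput, L.~C. Mihalcea, and N.~Perrin, \emph{Finiteness of cominuscule quantum $K$-theory}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{46} (2013).

\bibitem{BCMP26} A.~S. Buch, P.-E. Chaput, L.~C. Mihalcea, and N.~Perrin, \emph{Positivity in equivariant quantum $K$-theory of $G/P$}, arXiv:2612.35179.

\bibitem{BCLM} A.~S. Buch, S.~Chung, C.~Li, and L.~C. Mihalcea, \emph{Euler characteristics in the quantum $K$-theory of flag varieties}, Selecta Math. \textbf{26} (2020).

\bibitem{BM} A.~S. Buch and L.~C. Mihalcea, \emph{Quantum $K$-theory of Grassmannians}, Duke Math. J. \textbf{156} (2011).

\bibitem{FGLX} N.~J.~Y. Fan, P.~L. Guo, C.~Li, and R.~Xiong, \emph{Schubert calculus in the eye of the storm}, arXiv:2611.25956.

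\bibitem{GL} W.~Geigle and H.~Lenzing, \emph{A class of weighted projective curves arising in representation theory of finite-dimensional algebras}, Lecture Notes in Math. 1273, Springer, 1987.

\bibitem{Giv} A.~Givental, \emph{On the WDVV equation in quantum $K$-theory}, Michigan Math. J. \textbf{48} (2000).

\bibitem{Huh} J.~Huh, \emph{The maximum likelihood degree of a very affine variety}, Compos. Math. \textbf{149} (2013).

\bibitem{KoKo} J.~Koll\'ar and S.~J. Kov\'acs, \emph{Log canonical singularities are Du Bois}, J. Amer. Math. Soc. \textbf{23} (2010).

\bibitem{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem{KK} B.~Kostant and S.~Kumar, \emph{$T$-equivariant $K$-theory of generalized flag varieties}, J. Differential Geom. \textbf{32} (1990).

\bibitem{Kuz} A.~Kuznetsov, \emph{Laumon's resolution of Drinfeld's compactification is small}, Math. Res. Lett. \textbf{4} (1997).

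\bibitem{Lee} Y.-P. Lee, \emph{Quantum $K$-theory I: Foundations}, Duke Math. J. \textbf{121} (2004).

\bibitem{GB} \emph{Positivity of Schubert structure constants in $QK_T(G/B)$}, arXiv:2612.24173.

\bibitem{Pos} A.~Postnikov, \emph{Quantum Bruhat graph and Schubert polynomials}, Proc. Amer. Math. Soc. \textbf{133} (2005).

\bibitem{Sch} A.~Schofield, \emph{General representations of quivers}, Proc. London Math. Soc. \textbf{65} (1992).

\bibitem{Str} S.~A. Str{\o}mme, \emph{On parametrized rational curves in Grassmann varieties}, Lecture Notes in Math. 1266, Springer, 1987.

\bibitem{Sum} K.~Summers, \emph{A dual basis for the equivariant quantum $K$-theory of cominuscule varieties}, arXiv:2407.02703.

\end{thebibliography}

\end{document}
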